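\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fi}{\mathcal{F}^{-1}}
\newcommand{\Mo}{M^{\mathrm{out}}}
\newcommand{\Mb}{M^{\mathrm{bl}}_c}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Optimal pointwise estimates for the Green tensor\\ of the nonstationary Stokes system in the half space}
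\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the size of the unrestricted Green tensor of the nonstationary Stokes system in the half space, and of its derivatives of every order, in all dimensions $n\ge2$. We give an explicit majorant and show that it is attained near every point, up to an arbitrarily small change of the constant $1/4$ in its Gaussian factors. It improves the estimates of Kang, Lai, Lai and Tsai in every dimension and has no logarithm when $n=2$. For the tensor itself we also prove a far-field formula that is uniform up to the boundary, and matching upper and lower bounds at every point. The proofs rest on a factorization of the Green tensor through the Dirichlet heat kernel.
\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the exact size of the Green tensor of the time-dependent Stokes system in $\R^n_+=\{x=(x',x_n):x_n>0\}$, $n\ge2$. We write $\Sigma=\pd\R^n_+$ and $x^*=(x',-x_n)$. The heat kernel of $\R^n$ is $\Ga$, and $E$ is the fundamental solution of $-\Delta$.

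\subsection{Background}

Consider the problem
\begin{equation}\label{stokes}
\pd_t\mathbf u-\Delta \mathbf u+\nabla\pi=\mathbf f,\quad \operatorname{div}\mathbf u=0\quad\text{in }\R^n_+\times(0,\infty),\qquad \mathbf u|_\Sigma=0 .
\end{equation}
Its \emph{Green tensor} $G=(G_{ij}(x,y,t))$ is the integral kernel of $e^{-t\mathbf A}\mathbf P$, where $\mathbf A$ is the Stokes operator and $\mathbf P$ is the Helmholtz projection. It solves \eqref{stokes} for forces that need not be solenoidal, such as the Navier--Stokes nonlinearity.

For solenoidal data there are the solution formula of Ukai \cite{Uk} and the restricted Green tensor of Solonnikov, whose pointwise bounds are in \cite{So}. The first pointwise estimates of $G$ for general $x,y$ are due to Kang, Lai, Lai and Tsai. With $k_i=(k-\de_{in})_+$ and $q_j=(q-\de_{jn})_+$, their main result \cite[Theorem 1.5]{KLLT} is
\begin{equation}\label{old}
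\begin{split}
|\pd_{x',y'}^l\pd_{x_n}^k\pd_{y_n}^q\pd_t^mG_{ij}|
&\lec\frac1{(|x-y|^2+t)^{\frac{n+l+k+q}2+m}}\\
&\quad+\frac{\mathrm{LN}}{t^m(|x-y^*|^2+t)^{\frac{n+l+k-k_i+q-q_j}2}(x_n^2+t)^{\frac{k_i}2}(y_n^2+t)^{\frac{q_j}2}} ,
\end{split}
\end{equation}
where $\mathrm{LN}$ is constant for $n\ge3$ and contains a logarithm for $n=2$. They also estimated the vanishing of $G$ on $\Sigma$ \cite[Theorem 1.6]{KLLT}, and refined that estimate for first derivatives in \cite{KLLT2}. Comparing with the stationary bounds of Kang, Miura and Tsai \cite{KMT}, they remarked that \eqref{old} might not be optimal. To our knowledge these are still the best general estimates of $G$.

Finer information is available for some related kernels. Li, Wang and Xie \cite{LWX} isolate the non-integrable part of flows with localized solenoidal data, and bound it from below by a multiple of $|x|^{-n}$ in a cone about the $x_n$-axis. Dalibard and Gallay \cite{DG} bound the boundary layer part of the two-dimensional vorticity kernel, with Gaussian decay in the normal variable. Chang, Kang and Min \cite{CKM} study flow reversal caused by boundary data. A far-field expansion for the Brinkman equation with a normal point force is derived in \cite{DV}.

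\subsection{Results}

We use the scaled variables
\begin{gather*}
z=\frac{x'-y'}{\sqrt t},\quad r=|z|,\quad a=\frac{x_n}{\sqrt t},\quad b=\frac{y_n}{\sqrt t},\quad w=a+b,\\
\rho=1+\frac{|x-y|}{\sqrt t},\qquad R=1+\frac{|x-y^*|}{\sqrt t}.
\end{gather*}
Fix $i,j\in\{1,\dots,n\}$ and $l,k,q,m\in\mathbb N_0$. Let $\pd_{x'}^l$ be any tangential derivative of order $l$. Derivatives in $y'$ differ from those in $x'$ only by a sign. By scaling,
\[
\D=t^{\frac{n+l+k+q}2+m}\,\cL G_{ij}(x,y,t),\qquad \cL=\pd_{x'}^l\pd_{x_n}^k\pd_{y_n}^q\pd_t^m,
\]
is a function of $(z,a,b)$. Its size is governed by the integers
\[
\ka=k-\de_{in},\qquad \nu=q-\de_{jn},\qquad L=l+\de_{in}+\de_{jn}.
\]
Let $[p]\in\{0,1\}$ be the parity of an integer $p$. Put $\tau_p=1$ if $p$ is even and positive, and $\tau_p=0$ otherwise. Put $\eta=1$ if $\tau_\ka=\tau_\nu$, and $\eta=0$ otherwise. With $\bar u=\min(u,1)$ and
\[
Y_p(u)=R^{-n-L-p}\Big(\frac{1+u}R\Big)^{[p]},
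\]
we define an outer term and a boundary layer term,
\begin{align*}
\Mo&=\begin{cases}
\rho^{-n-l-k-q}\big(\frac{1+a}R\big)^{[\ka]}\big(\frac{1+b}R\big)^{[\nu]},&m=0,\\[3pt]
Y_{\ka+\nu+1}(w)\,(\rho/R)^{[L]},&m\ge1,
\end{cases}\\
\Mb&=e^{-ca^2}\big(\bar a^{\tau_\ka}Y_\nu(b)+Y_{\nu+1}(b)\big)
+e^{-cb^2}\big(\bar b^{\tau_\nu}Y_\ka(a)+Y_{\ka+1}(a)\big)+e^{-cw^2}R^{-n-L},
\end{align*}
and the majorant
\begin{equation}\label{M}
M_c=\bar a^{(1-\ka)_+}\,\bar b^{(1-\nu)_+}\Big(e^{-c\rho^2}+\bar w^{\eta}\big(\Mo+\Mb\big)\Big).
\end{equation}

\begin{thm}[Main estimates]\label{main}
Let $n\ge2$, $i,j\in\{1,\dots,n\}$, $l,k,q,m\in\mathbb N_0$ and $0<c<1/4$. Then for all $x,y\in\R^n_+$ and $t>0$,
\[
|\pd_{x',y'}^l\pd_{x_n}^k\pd_{y_n}^q\pd_t^mG_{ij}(x,y,t)|\lec t^{-\frac{n+l+k+q}2-m}\,M_c .
\]
\end{thm}

\emph{Comments on Theorem \ref{main}:}
\begin{enumerate}
\item Discarding the boundary and parity factors, which are at most $1$, gives the simpler bound
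\begin{equation}\label{simple}
|\D|\lec\frac1{\rho^{n+l+k+q+2m}}+\frac{1}{R^{n+l+k+q+1}}
+\frac{e^{-ca^2}}{R^{n+l+q+\de_{in}}}+\frac{e^{-cb^2}}{R^{n+l+k+\de_{jn}}}+\frac{e^{-cw^2}}{R^{n+L}} .
\end{equation}
Since $k-k_i\le\de_{in}$ and $q-q_j\le\de_{jn}$, this already implies \eqref{old} with $\mathrm{LN}=1$. It also shows that the loss of tangential decay in \eqref{old} is confined to Gaussian layers of width $\sqrt t$. Outside them every spatial derivative gains a full power of the distance.
\item The first two factors of \eqref{M} give the vanishing on $\Sigma$ in both variables at once. It is quadratic for normal components.
\end{enumerate}

The next theorem shows that the majorant cannot be improved in any region, for any orders of differentiation.

\begin{thm}[Optimality]\label{opt}
Let $n\ge2$, $i,j\in\{1,n\}$, $l,k,q,m\in\mathbb N_0$ and $\pd_{x'}^l=\pd_{x_1}^l$. Let $c>1/4$ and $\Lambda>1$. Then for all $z\in\R^{n-1}$ and $a,b>0$,
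\begin{equation}\label{lower}
\sup\Big\{|\D(\tilde z,\tilde a,\tilde b)|:\ \frac{\tilde a}a,\ \frac{\tilde b}b,\ \frac{\tilde\rho}\rho\in[\Lambda^{-1},\Lambda]\Big\}\gec M_c(z,a,b),
\end{equation}
where $\tilde\rho$ is the value of $\rho$ at $(\tilde z,\tilde a,\tilde b)$.
\end{thm}

A supremum is needed because $\D$ can change sign. The majorant does not distinguish between tangential directions, and the theorem shows that it is attained when they all coincide.

For the whole matrix $G$ the supremum can be removed. Let $I'=\operatorname{diag}(1,\dots,1,0)$ and $\epsilon_j=1-2\de_{jn}$, and set
\begin{align*}
H(x,y,t)&=\Ga(x-y,t)-\Ga(x-y^*,t)=(1-e^{-ab})\,\Ga(x-y,t),\\
\Pi_{ij}(x,y)&=\pd_i\pd_jE(x-y)+\epsilon_j\pd_i\pd_jE(x-y^*),\\
\Theta&=\erf(a/2)+\erf(b/2)-\erf(w/2).
\end{align*}
Thus $H$ is the Dirichlet heat kernel, and $\Pi$ is the kernel of $\mathbf P$ off the diagonal. We will see that $\Theta\asymp\bar a\bar b\bar w$ and $|\Pi|\asymp|x-y|^{-n}$.

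\begin{thm}[Far field]\label{far}
Let $n\ge2$. Uniformly for $x,y\in\R^n_+$ and $t>0$ with $|x-y|\ge4\sqrt t$,
\[
G(x,y,t)=H(x,y,t)\,I'+\Theta\,\Big(\Pi(x,y)+O\Big(\frac{\sqrt t}{|x-y|^{n+1}}\Big)\Big).
\]
\end{thm}

\begin{thm}[Two-sided estimate]\label{two}
Let $n\ge2$. There is a number $b_*=b_*(n)>0$ such that, for all $x,y\in\R^n_+$ and $t>0$,
\[
|G(x,y,t)|\asymp\mathfrak d\,\Big(H(x,y,t)+\frac{\bar a\,\bar b\,\bar w}{(|x-y|+\sqrt t)^n}\Big),
\qquad \mathfrak d=\min\big\{1,\ r+\min(a,b)+|w-b_*|\big\}.
\]
\end{thm}

\emph{Comments on Theorems \ref{far} and \ref{two}:}
\begin{enumerate}
\item The factor $\mathfrak d$ is small only near the two points $(z,a,b)=(0,0,b_*)$ and $(0,b_*,0)$. It appears because the wall shear directly below a tangential impulse at $y$ changes sign exactly once, at the time $t=y_n^2/b_*^2$. The number $b_*$ is the positive zero of \eqref{lambda}.
\item For $i<n$, Theorem \ref{far} gives $\int_{\R^n_+}|G_{ij}(x,y,t)|\,dy=\infty$. So the integrability in $y$ stated in \cite[arXiv version, Remark 9.2]{KLLT} must be restricted to the row $i=n$.
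\end{enumerate}

\subsection{Key ideas and the structure of the proof}

Ukai \cite{Uk} reduced the Stokes system to heat equations by a change of unknown, which Maekawa and Miura \cite{MM} developed as an isomorphism of the space of solenoidal fields. This change of unknown is unitary. We apply it in both $x$ and $y$, and obtain $G$ from $H$ and one scalar double integral $\Psi$ with a positive integrand. Its parity properties give the behavior of $G$ when both points are near $\Sigma$, and its positivity locates the zeros of $G$. The convolution of the Poisson and heat kernels that occurs here is also used in \cite{DG}.

A second formula splits $\Psi$ into terms that are harmonic or Gaussian in each normal variable. Their Taylor expansions at zero tangential frequency give explicit leading terms. For the lower bound we show that these terms cannot cancel throughout a neighborhood.

Section \ref{S2} collects preliminaries. The two formulas are derived in Section \ref{S3} and the expansions in Section \ref{S4}. Theorems \ref{main} and \ref{opt} are proved in Sections \ref{S5} and \ref{S6}, and Theorems \ref{far} and \ref{two} in Section \ref{S7}. No estimate from \cite{KLLT} is used.

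\medskip
\emph{Notation.} Constants in $\lec$, $\asymp$ and $O(\cdot)$ may depend on $n,l,k,q,m,c,\Lambda$. We write $O(R^{-\infty})$ for $O(R^{-N})$ with every $N$. Matrices carry the Euclidean norm. From now on $z=x'-y'$, $a=x_n$, $b=y_n$, and we set $t=1$ after all time derivatives have been taken. The Fourier variable dual to $z$ is $\xi$, and $s=|\xi|$. Finally, $\Omega(u)$ stands for $(1+u)^Ce^{-u^2/4}$, where $C$ may change from line to line.

\section{Preliminaries}\label{S2}

We have $L+\ka+\nu=l+k+q$ and $1+w\le R$. Checking each parity gives, for $u\in\{a,b,w\}$,
\begin{gather}
Y_{p+1}(u)\le\frac{Y_p(u)}{1+u},\qquad Y_{p+2}(u)=R^{-2}Y_p(u),\label{Y1}\\
Y_{\ka+\nu+1}(w)\le\Big(\frac1{1+a}+\frac1{1+b}\Big)\Mo\quad\text{if }m=0.\label{Y2}
\end{gather}

\subsection{Heat profiles}

Let $\ga(u)=(4\pi t)^{-1/2}e^{-u^2/4t}$, so that $\hat\Ga(u)=e^{-ts^2}\ga(u)$. Define
\[
\ga_p(u)=\int_0^\infty\frac{v^{p-1}}{(p-1)!}\,\ga(u+v)\,dv\quad(p\ge1),\qquad \ga_p=(-\pd_u)^{-p}\ga\quad(p\le0).
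\]
Then $\pd_u\ga_p=-\ga_{p-1}$ and $\pd_t\ga_p=\ga_{p-2}$. At $t=1$,
\begin{equation}\label{gam}
\ga_p(u)\asymp u^{-p}e^{-u^2/4}\ \text{ for large }u,\qquad
\ga_p(0)=0\iff p\text{ is negative and odd}.
\end{equation}
In particular, a zero at the origin is simple.

\subsection{Harmonic profiles}

Write $\pd_{x'}^l=\pd_z^\alpha$. Let $\varpi(\xi)$ be $(\ii\xi)^\alpha$ multiplied by
\[
\xi_i\xi_j/s^2\ \ (i,j<n),\qquad \ii\xi_i\ \ (i<j=n),\qquad -\ii\xi_j\ \ (j<i=n),\qquad s^2\ \ (i=j=n).
\]
It is homogeneous of degree $L$ and does not depend on $k,q,m$. For $p\ge-1$, with $p\ge0$ if $i,j<n$, put
\[
P_p(z,\si)=\Fi[\varpi s^{p+1}e^{-\si s}](z),\qquad \si>0.
\]
The transform of $\pd_\si E(\cdot,\si)$ is $-\frac12e^{-\si s}$. Hence $P_p$ is $\pm2$ times a partial derivative of $E$ of order $L+p+2$, with $p+2\de_{in}+2\de_{jn}$ normal derivatives. It therefore extends to a harmonic function on $\R^n\setminus\{0\}$, homogeneous of degree $-n-L-p$, of parity $(-1)^p$ in $\si$ and $(-1)^L$ in $z$. Consequently
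\begin{equation}\label{P}
|P_p(z,\si)|\lec(r+\si)^{-n-L-p}\Big(\frac{\si}{r+\si}\Big)^{[p]}\Big(\frac r{r+\si}\Big)^{[L]},\qquad\si\ge0.
\end{equation}

\begin{lem}\label{symb}
Let $f$ be a Schwartz function on $[0,\infty)$ and $N\ge0$. For $\si\ge0$ and $(z,\si)\ne0$,
\[
\Fi[\varpi s^{p+1}e^{-\si s}f(s)](z)=\sum_{h<N}\frac{f^{(h)}(0)}{h!}P_{p+h}(z,\si)+O\big((r+\si)^{-n-L-p-N}\big).
\]
The constant is controlled by finitely many seminorms of $f$.
\end{lem}

\begin{proof}
By continuity we may assume $\si>0$. Let $\mu=L+p+1+N$. The derivatives of order $h$ of the symbol of the remainder are $O(s^{\mu-h}e^{-\si s/2})$. By integration by parts, its dyadic piece at $\lambda/2\le s\le2\lambda$ has inverse transform
\[
O\big(\lambda^{n-1+\mu}(1+\lambda r)^{-n-\mu}e^{-\lambda\si/4}\big).
\]
Now sum over $\lambda\in2^{\mathbb Z}$.
\end{proof}

\subsection{The Oseen tensor}

The Oseen tensor is $S_{ij}=\de_{ij}\Ga+\pd_i\pd_j(\Ga*E)$. Since $\Ga*E=E-\int_0^t\Ga\,dt'$, every derivative of $S_{ij}(X,t)-\pd_i\pd_jE(X)$ is $O(\Omega(|X|))$ for $|X|\ge1$ and $t=1$. Also
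\begin{equation}\label{S}
\tr S=(n-1)\Ga,\qquad \pd_tS_{ij}=(\de_{ij}\Delta-\pd_i\pd_j)\Ga .
\end{equation}
Set
\[
Z=\cL\big[S_{ij}(x-y,t)+\epsilon_j\pd_i\pd_jE(x-y^*)\big].
\]

\begin{lem}\label{Zlem}
Let $w\ge1$. If $|x-y|\ge1$, then $Z=\cL\Pi_{ij}+O(\Omega(|x-y|))$. In all cases $|Z|\lec\Omega(|x-y|)+\de_{m0}\Mo$.
\end{lem}

\begin{proof}
The first statement has just been noted, and $Z$ is bounded when $|x-y|\le1$. It remains to bound $\cL\Pi_{ij}$ for $m=0$ and $|x-y|\ge1$. We have
\begin{equation}\label{Pi}
\Pi_{ij}=-\pd_{x_i}\pd_{y_j}\big[E(z,a-b)+E(z,a+b)\big].
\end{equation}
So $\cL\Pi_{ij}$ has parity $(-1)^\ka$ in $a$ and $(-1)^\nu$ in $b$, and its derivatives of order $h$ are $O(|x-y|^{-n-l-k-q-h})$. As $R\ge2$, those of $a,b$ that are at most $R/8$ can be decreased to $0$ while $|x-y|\ge R/4$. The mean value theorem in these variables gives the corresponding factors of $\Mo$. For a variable larger than $R/8$, the factor is comparable to $1$.
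\end{proof}

\section{Two formulas for the Green tensor}\label{S3}

Let $H_1(a,b)=\ga(a-b)-\ga(a+b)$, so that $\hat H=e^{-ts^2}H_1$. Let $Jf(a)=\int_0^ae^{-s(a-u)}f(u)\,du$, and define
\begin{equation}\label{Psi}
\Psi=J_aJ_b\hat H=e^{-ts^2}\int_0^a\!\!\int_0^be^{-s(w-u-v)}H_1(u,v)\,dv\,du .
\end{equation}

\begin{prop}[First formula]\label{first}
For $i,j<n$,
\begin{equation}\label{G}
\begin{gathered}
\hat G_{ij}=\de_{ij}\hat H+\frac{\xi_i\xi_j}{s^2}\big(\pd_a\pd_b\Psi-\hat H\big),\\
\hat G_{in}=\ii\xi_i\pd_a\Psi,\qquad \hat G_{nj}=-\ii\xi_j\pd_b\Psi,\qquad \hat G_{nn}=s^2\Psi .
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $L^2_\si$ be the space of divergence-free $L^2$ fields with zero normal trace. The operator $\mathbf A$ is associated with the form $\|\nabla\mathbf u\|_2^2$ on $L^2_\si\cap H^1_0$. An $L^2$ field belongs to $L^2_\si$ exactly when, for a.e.\ $\xi$,
\[
\hat{\mathbf u}=\Big(\mathbf v+\frac{\ii\xi}s\varphi',\ s\varphi\Big),\qquad \xi\cdot\mathbf v=0,\quad\varphi\in H^1_0(0,\infty).
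\]
Ukai's unknown is $f=\varphi'+s\varphi$. It ranges over all of $L^2(0,\infty)$, and $\varphi=Jf$. Since $\varphi(0)=0$,
\[
\|f\|^2=\|\varphi'\|^2+s^2\|\varphi\|^2,\qquad\text{so}\qquad\|\hat{\mathbf u}\|^2=\|\mathbf v\|^2+\|f\|^2,
\]
with norms in $L^2(0,\infty)$. Moreover, $\hat{\mathbf u}(\xi,\cdot)\in H^1_0$ if and only if $\mathbf v,f\in H^1_0$. In that case $\varphi'(0)=0$, and the same computation gives $\|\pd_a\hat{\mathbf u}\|^2=\|\pd_a\mathbf v\|^2+\|\pd_af\|^2$.

Thus $U:(\mathbf v,f)\mapsto\mathbf u$ is an isometry onto $L^2_\si$ that carries the form of the Dirichlet Laplacian $\Delta_D$ to the Stokes form. Hence $e^{-t\mathbf A}\mathbf P=Ue^{t\Delta_D}U^*$. The component $\mathbf v$ contributes the tangential kernel $(\de_{ij}-\xi_i\xi_j/s^2)\hat H$. The component $f$ contributes
\[
\Big(\frac{\ii\xi}s\pd_a,\ s\Big)\otimes\Big(-\frac{\ii\xi}s\pd_b,\ s\Big)J_aJ_b\hat H .
\]
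Their sum is \eqref{G}.
\end{proof}

The scaling of $G$ and the symmetry $G_{ij}(x,y,t)=G_{ji}(y,x,t)$, both known from \cite{KLLT}, can be read off from \eqref{G}.

For the second formula, let $\phi(u)=\frac1{2s}\int_\R e^{-s|v|}\hat\Ga(u+v)\,dv$. This is the transform of $\Ga*E$ for $\xi\neq0$. It is even and satisfies $s^2\phi-\phi''=\hat\Ga$. Put
\[
\beta(u)=\int_0^\infty\Big(ve^{sv}+\frac{\sinh sv}s\Big)\hat\Ga(u+v)\,dv,\qquad
\tilde\beta(u)=\int_0^\infty v(e^{sv}-1)\hat\Ga(u+v)\,dv .
\]
These are entire functions of $s$, with
\begin{equation}\label{beta}
\beta=2\ga_2+2s\ga_3+O(s^2),\qquad\tilde\beta=2s\ga_3+O(s^2).
\end{equation}

\begin{lem}[Second formula]
We have
\begin{equation}\label{second}
\Psi=\phi(a-b)-\frac{e^{-sw}}{2s}-e^{-ts^2}\ga_2(w)+W,
\end{equation}
where $W=\beta(a)e^{-sb}+\beta(b)e^{-sa}-\tilde\beta(w)-\beta(0)e^{-sw}$.
\end{lem}

\begin{proof}
The function $\Psi$ is the only solution of $(\pd_a+s)(\pd_b+s)\Psi=\hat H$ that vanishes for $a=0$ and for $b=0$. Let
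\[
B(u)=e^{-ts^2}\ga_2(u)+\tilde\beta(u)=e^{-su}\int_u^\infty(v-u)e^{sv}\hat\Ga(v)\,dv,
\]
so that $(\pd_u+s)^2B=\hat\Ga$. The operator $(\pd_a+s)(\pd_b+s)$ maps $\phi(a-b)$ to $\hat\Ga(a-b)$ and $B(w)$ to $\hat\Ga(w)$. It annihilates the other terms. So the right side of \eqref{second} solves the equation.

At $b=0$ the right side equals
\[
\phi(a)-\frac{e^{-sa}}{2s}+\int_0^\infty\frac{\sinh sv}s\,\hat\Ga(a+v)\,dv .
\]
This is zero because $\int_\R e^{sv}\hat\Ga(a+v)\,dv=e^{-sa}$. The case $a=0$ is symmetric.
\end{proof}

\section{Expansions of the Green tensor}\label{S4}

\subsection{Both points near the boundary}

Let $\ka^*=\max(\ka,1)$ and $\nu^*=\max(\nu,1)$. Let $\cA_a$ be the identity if $\ka\ge1$, and
\[
\cA_aF(a)=\int_0^1(1-\theta)^{-\ka}F(\theta a)\,d\theta\qquad\text{if }\ka\in\{-1,0\}.
\]
Define $\cA_b$ in the same way with $\nu$. The function $\Psi$ vanishes to second order on $a=0$ and on $b=0$. So \eqref{G} and Taylor's formula give
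\begin{equation}\label{Dcirc}
\D^\circ:=a^{-(1-\ka)_+}b^{-(1-\nu)_+}\D=\cA_a\cA_b\,\pd_a^{\ka^*-\ka}\pd_b^{\nu^*-\nu}\D .
\end{equation}
Because of the factor $e^{-ts^2}$ in \eqref{Psi}, $\D^\circ$ is real analytic in $(z,a,b)\in\R^{n+1}$. We also set
\[
\psi^\circ(a,b)=2(-1)^{\ka^*+\nu^*}\cA_a\cA_b\big[\ga_{1-\ka^*-\nu^*-2m}(a+b)\big].
\]
Note that $\eta=1$ exactly when $\ka^*+\nu^*$ is even. Hence \eqref{gam} gives
\begin{equation}\label{psi}
|\psi^\circ(a,b)|\asymp w^\eta\qquad\text{for small }a,b\ge0.
\end{equation}

\begin{prop}\label{near}
There is a polynomial $Q$ such that, for $r\ge1$ and $a,b\ge0$ in any fixed bounded set,
\begin{equation}\label{nearexp}
\D^\circ=Q(z)e^{-r^2/4}-\psi^\circ(a,b)P_0(z,0)+O(w^\eta r^{-n-L-2}).
\end{equation}
If $\eta=1$, then $\D^\circ(z,0,0)=Q(z)e^{-r^2/4}$. Under the hypotheses of Theorem \ref{opt}, $\D^\circ(\cdot,0,0)\not\equiv0$.
\end{prop}

\begin{proof}
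Split $\Psi=\Psi_e+\Psi_o$ into its even and odd parts in $s$. If $\Psi$ is replaced by $\Psi_e$ in \eqref{G}, the result is a Schwartz function of $\xi$ that depends smoothly on $(a,b,t)$. For $i,j<n$ this holds because $\pd_a\pd_b\Psi_e-\hat H$ is an even entire function of $s$ that vanishes at $s=0$. Each of its derivatives at $a=b=0$, $t=1$ is a polynomial in $\xi$ times $e^{-s^2}$. So this part contributes $Q(z)e^{-r^2/4}+O(wr^{-N})$ to $\D^\circ$, for every $N$.

The rest of $\hat\D^\circ$ is
\[
\varpi\,\cA_a\cA_b\,\pd_a^{\ka^*+1}\pd_b^{\nu^*+1}\pd_t^m\Psi_o=\varpi sf(s;a,b),
\]
where $f$ is an even Schwartz function of $s$ that depends smoothly on $(a,b)$. We have $\Psi_o=-s\psi+O(s^3)$, where
\[
\psi=\int_0^a\!\!\int_0^b(w-u-v)H_1(u,v)\,dv\,du,\qquad
\pd_a^2\pd_b^2\psi=(\pd_a+\pd_b)H_1=2\ga_{-1}(w).
\]
Thus $f(0;a,b)=-\psi^\circ$. Next, $\Psi$ is invariant under $(s,a,b)\mapsto-(s,a,b)$, so $\Psi_o$ is odd under $(a,b)\mapsto-(a,b)$. If $\eta=1$, it follows that $f(\cdot\,;0,0)=0$, and the seminorms of $f$ are $O(w)$. Lemma \ref{symb} with $p=\si=0$ and $N=2$ now gives the first two statements.

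For the last one, take $\xi=(s,0,\dots,0)$. By \eqref{G}, $\hat\D^\circ(\xi,0,0)$ is then a nonzero multiple of $s^L\pd_a^{\ka^*+1}\pd_b^{\nu^*+1}\pd_t^m\Psi(0,0)$. Recall that $\pd_a^{p+1}Jf(0)=\sum_{h\le p}(-s)^{p-h}f^{(h)}(0)$ and that $H_1$ vanishes on both axes. So this derivative of $\Psi$ is $e^{-s^2}$ times a polynomial in $s$ with leading term
\[
\pm s^{\ka^*+\nu^*-2+2m}\,\pd_a\pd_bH_1(0,0)\ne0.\qedhere
\]
\end{proof}

\subsection{At least one point away from the boundary}

\begin{prop}\label{away}
For $a,b\ge0$ with $w\ge1$,
\begin{equation}\label{exp}
\D=Z+2(-1)^{\ka+\nu}(T_a+T_b-T_w-T_0)+O(R^{-\infty}),
\end{equation}
where
\[
T_0=\ga_{2-2m}(0)P_{\ka+\nu+1}(z,w)+O\big(Y_{\ka+\nu+2}(w)(\rho/R)^{[L]}\big).
\]
For each $u\in\{a,b,w\}$, $T_u=0$ if $u>R/8$, and otherwise
\begin{align*}
T_a&=\ga_{1-\ka-2m}(a)P_\nu(z,b)+\ga_{2-\ka-2m}(a)P_{\nu+1}(z,b)+O\big(\Omega(a)Y_{\nu+2}(b)\big),\\
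T_b&=\ga_{1-\nu-2m}(b)P_\ka(z,a)+\ga_{2-\nu-2m}(b)P_{\ka+1}(z,a)+O\big(\Omega(b)Y_{\ka+2}(a)\big),\\
T_w&=\ga_{1-\ka-\nu-2m}(w)P_0(z,0)+O\big(\Omega(w)R^{-n-L-2}\big).
\end{align*}
\end{prop}

\begin{proof}
Insert \eqref{second} and $\hat H=\hat\Ga(a-b)-\hat\Ga(w)$ into \eqref{G}. Since $s^2\phi-\phi''=\hat\Ga$, the terms $\phi(a-b)$ and $\hat\Ga(a-b)$ produce $S_{ij}(x-y,t)$. The term $-e^{-sw}/2s$ produces $\epsilon_j\pd_i\pd_jE(x-y^*)$. Together they give $Z$.

The terms $-e^{-ts^2}\ga_2(w)$ and $-\hat\Ga(w)$ cancel inside the parenthesis in \eqref{G}. What remains of them is Gaussian in $(z,w)$, hence $O(R^{-\infty})$. We are left with the symbol $\varpi\,\pd_a^{\ka+1}\pd_b^{\nu+1}\pd_t^mW$.

At $t=1$ and for $s,u\ge0$, every derivative of $\beta(u)$ or $\tilde\beta(u)$ in $(s,u,t)$ is bounded by
\[
C\int_0^\infty(1+s+u+v)^Ce^{sv-s^2}\ga(u+v)\,dv .
\]
This is $O(\Omega(u))$ for $s\le1$. It is also $O((1+s)^Ce^{-su})$ for all $s$, because $e^{sv-s^2}\ga(u+v)=e^{-su}\ga(u+v-2s)$.

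Take a smooth cutoff $\chi(s)$ equal to $1$ for $s\le\frac12$ and to $0$ for $s\ge1$. After multiplication by $1-\chi$, every $\xi$-derivative of the symbol is $O(s^Cw^Ce^{-sw})$. Since $w\ge1$, its $L^1$ norm is $O(e^{-w/4})$. So the high frequencies contribute $O(R^{-\infty})$.

After multiplication by $\chi$, the four terms of $W$ give the four terms $T$ in \eqref{exp}. For $u\in\{a,b,w\}$, the term belonging to $u$ is $O(\Omega(u))$. If $u>R/8$ we move it into the remainder. If $u\le R/8$, then $r+w-u\asymp R$, and we apply Lemma \ref{symb} with $\si=w-u$. The function $f$ has seminorms $O(\Omega(u))$, and its first Taylor coefficients are given by \eqref{beta}.

For $T_a$ take $p=\nu$ and $N=3$, and use \eqref{P} for the term $h=2$. The term $T_b$ is symmetric. For $T_w$ take $p=0$ and $N=2$, and note that $P_1(z,0)=0$. For $T_0$ take $\si=w$, $p=\ka+\nu+1$ and $N=3$, and use \eqref{P} and \eqref{Y1}.
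\end{proof}

\section{The main estimates}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
Let first $w\le2$. Proposition \ref{near}, and continuity for $r\le1$, give
\[
|\D^\circ|\lec e^{-c\rho^2}+w^\eta R^{-n-L}.
\]
Since $R^{-n-L}\lec\Mb$ in this region, the theorem follows here.

For $w\ge1$ we use Proposition \ref{away}. By \eqref{gam}, $|\ga_{1-\ka-2m}(a)|\lec\bar a^{\tau_\ka}\Omega(a)$. Hence \eqref{P} and \eqref{Y1} give
\begin{equation}\label{Tb}
\begin{aligned}
|T_a|&\lec\Omega(a)\big(\bar a^{\tau_\ka}Y_\nu(b)+Y_{\nu+1}(b)\big),&\qquad |T_w|&\lec\Omega(w)R^{-n-L},\\
|T_b|&\lec\Omega(b)\big(\bar b^{\tau_\nu}Y_\ka(a)+Y_{\ka+1}(a)\big),& |T_0|&\lec Y_{\ka+\nu+1}(w)(\rho/R)^{[L]}.
\end{aligned}
\end{equation}
With Lemma \ref{Zlem} and \eqref{Y2}, we obtain
\[
|\D|\lec e^{-c\rho^2}+\Mo+\Mb\qquad(w\ge1).
\]

Now let $w\ge2$. By symmetry we may assume $a\le b$, so that $\bar b=\bar w=1$. The last bound is the assertion unless $a\le1$ and $\ka\le0$. In that case $\D=a^{1-\ka}\cA_a\pd_a^{1-\ka}\D$, and $\pd_a^{1-\ka}\D$ is the derivative with $\ka$ replaced by $1$. At the points $(z,a',b)$ with $0\le a'\le1$ we have $\rho\asymp R$. There Lemma \ref{Zlem} and \eqref{Tb} give
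\[
|\pd_a^{1-\ka}\D|\lec Y_\nu(b)+\Omega(b)R^{-n-L}.
\]
Since $\tau_\ka=0$ and $a\le1$, the right side is $\lec\Mb(z,a,b)$. This completes the proof.
\end{proof}

\section{Optimality of the main estimates}\label{S6}

We need to know that the harmonic profiles do not degenerate, and that terms with different Gaussian factors do not cancel.

\begin{lem}\label{nondeg}
\textup{(a)} The real analytic function $\si^{-[p]}P_p$ does not vanish identically on any open subset of $\R^n\setminus\{0\}$ or of $\{\si=0,\ z\ne0\}$.

\textup{(b)} Let $m=0$. The function $a^{-[\ka]}b^{-[\nu]}\cL\Pi_{ij}$ is real analytic on $\{(z,a,b)\in\R^{n+1}:(z,a\pm b)\ne0\}$. It does not vanish identically on any open subset of this set, or of its intersection with $\{a=0\}$, $\{b=0\}$ or $\{a=b=0\}$.
\end{lem}

\begin{proof}
Consider a partial derivative of $E$ that is even in $\si$. If it vanished on an open piece of $\{\si=0\}$, it would have zero Cauchy data there. It would then vanish on the connected set $\R^n\setminus\{0\}$, although its tangential Fourier transform is not zero.

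The restriction of the function in (a) to $\si=0$ is $\pm2$ times such a derivative. By \eqref{Pi}, so is the restriction of the function in (b) to $a=b=0$. Each of the other sets in the statement is connected and contains the corresponding smallest one. Analyticity finishes the proof.
\end{proof}

\begin{lem}\label{cancel}
Let $V_1,\dots,V_N$ be sequences of functions on a cube with $|V_h|\asymp e^{-\Phi_h}$, where the $\Phi_h$ are sequences of polynomials of degree at most $2$. Suppose that $\max|\Phi_h-\Phi_{h'}|\to\infty$ for $h\ne h'$. Then, along a subsequence, $|\sum V_h|\gec\sum|V_h|$ at some point of the cube.
\end{lem}

\begin{proof}
Divide each difference $\Phi_h-\Phi_{h'}$ by its maximum modulus. Along a subsequence the quotients converge to nonzero polynomials. At a point where none of the limits vanishes, every ratio $|V_h/V_{h'}|$ tends to $0$ or $\infty$. So one term dominates all the others.
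\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
Suppose that the ratio of the two sides of \eqref{lower} tends to $0$ along a sequence of points $(z,a,b)$. We suppress the index and pass to subsequences freely. We may assume that $a,b,\rho,R$ have limits in $[0,\infty]$, those of $a,b$ being $a_0,b_0$, and that $\rho/R$, $(z,a,b)/R$ and $(x-y)/\rho$ converge.

Call $(\tilde z,\tilde a,\tilde b)$ admissible if it occurs in \eqref{lower}. For a contradiction it suffices to find admissible points at which $|\D|\gec M_c(z,a,b)$, with a constant that may depend on the sequence. Below, $\de>0$ is small in terms of $\Lambda$, $c-\frac14$ and the sequence.

\medskip
\noindent\textbf{Case 1: $\rho/R\to0$.} Here $a/R$ and $b/R$ tend to $1/2$, so $M_c\asymp e^{-c\rho^2}+\Mo$. We keep $y$ and take $\tilde x=x+\rho\zeta$ with $\zeta\in\R^n$, $|\zeta|\le\de$. These points are admissible, and $T_a=T_b=T_w=0$ there.

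If $\rho$ is bounded, then $\D=\cL S_{ij}+o(1)$. The function $\cL S_{ij}$ is analytic and not identically zero, so a suitable $\zeta$ gives $|\D|\gec1\gec M_c$.

If $\rho\to\infty$ and $m=0$, then $\rho^{n+l+k+q}\D$ converges, as a function of $\zeta$, to a translate of a partial derivative of $\pm E$. A suitable $\zeta$ gives $|\D|\gec\rho^{-n-l-k-q}\gec M_c$.

Let $\rho\to\infty$ and $m\ge1$. By \eqref{S}, $Z$ is a nonzero polynomial in $\tilde x-y$, of degree $d$ say, times $e^{-|\tilde x-y|^2/4}$. On a suitable cube of parameters $\zeta$ we have
\[
|Z|\asymp\rho^de^{-|\tilde x-y|^2/4}\gec e^{-c\rho^2},\qquad|\tilde z_1|\asymp\rho .
\]
Under our hypotheses $\varpi$ is a nonzero multiple of $\xi_1^{L'}s^{L-L'}$ with $[L']=[L]$. Hence $P_p$ has parity $(-1)^L$ in $z_1$, and $\pd_{z_1}^{[L]}P_p(0,1)\ne0$. Since $\ga_{2-2m}(0)\ne0$ and $|\tilde z|=o(w)$, Proposition \ref{away} gives $|\D-Z|\asymp\Mo$ on the cube. Now apply Lemma \ref{cancel} to $Z$ and $\D-Z$.

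\medskip
In the remaining cases $\rho\asymp R$. We use the admissible points
\[
\tilde z=z+R\zeta,\quad\tilde a=\theta_1a,\quad\tilde b=\theta_2b,\qquad
\zeta\in\R^{n-1},\ |\zeta|\le\de,\quad1\le\theta_1,\theta_2\le1+\de,
\]
and write $\tilde w=\tilde a+\tilde b$. The quotient $(\tilde z,\tilde a,\tilde b)/R$ converges uniformly in $(\zeta,\theta)$. Suppose that $R\to\infty$. By homogeneity and Lemma \ref{nondeg}, we can restrict $(\zeta,\theta)$ to a smaller cube on which
\begin{equation}\label{gen}
|P_p(\tilde z,\tilde u)|\asymp R^{-n-L-p}(u/R)^{[p]}\qquad\text{whenever }u\in\{0,a,b,w\}\text{ and }r+u\asymp R,
\end{equation}
for the finitely many $p$ that occur. If $m=0$, we can also arrange that
\begin{equation}\label{gen2}
|\cL\Pi_{ij}(\tilde z,\tilde a,\tilde b)|\asymp R^{-n-l-k-q}(a/R)^{[\ka]}(b/R)^{[\nu]}.
\end{equation}
For $u=0$, \eqref{gen} restricts only $\zeta$.

\medskip
\noindent\textbf{Case 2: $a_0,b_0<\infty$.} We must find points with $|\D^\circ|\gec e^{-c\rho^2}+w^\eta R^{-n-L}$.

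If $R$ is bounded, then $\D^\circ(\tilde z,\tilde a,\tilde b)$ converges to an analytic function of $(\zeta,\theta)\in\R^{n+1}$. By Proposition \ref{near} the limit is not identically zero on $\theta=0$. So it is nonzero for some allowed $(\zeta,\theta)$, which suffices.

Let $R\to\infty$. We use \eqref{nearexp}, and \eqref{gen} with $u=0$. If $w^\eta$ does not tend to $0$, then \eqref{psi} shows that the analytic function $\theta\mapsto\psi^\circ(\theta_1a_0,\theta_2b_0)$ is not identically zero. A suitable $\theta$ gives $|\D^\circ|\gec R^{-n-L}$.

If $\eta=1$ and $w\to0$, then $Q\not\equiv0$, and we choose $\zeta$ so that also $|Q(\tilde z)|\gec1$. For $\theta_1=\theta_2=\theta$,
\[
\D^\circ=Q(\tilde z)e^{-|\tilde z|^2/4}-\theta\,\psi^\circ(a,b)P_0(\tilde z,0)+o(wR^{-n-L}).
\]
For one of the values $\theta=1$ and $\theta=1+\de$, the modulus of this is $\gec e^{-|\tilde z|^2/4}+wR^{-n-L}$, by \eqref{psi}. This is the required bound.

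\medskip
\noindent\textbf{Case 3: $a_0<\infty$ and $b_0=\infty$, or the reverse.} By symmetry we treat the first. Put $\mu=\bar a^{\tau_\ka}Y_\nu(b)+Y_{\nu+1}(b)$. Here $\Mo\lec Y_\nu(b)$, and $\Mo\lec Y_{\nu+2}(b)$ if $\ka\ge1$. Therefore
\begin{equation}\label{M3}
M_c\lec a^{(1-\ka)_+}\big(\mu+e^{-cb^2}R^{-n-L}\big).
\end{equation}
Apply Proposition \ref{away} with $\ka^*$ in place of $\ka$, and then apply $\cA_a$. The terms $Z$ and $T_0$ are $O(Y_{\nu+2}(b))$, which is $o(\mu)$ by \eqref{Y1}. We obtain $\D=\pm2\tilde a^{(1-\ka)_+}(V_1-V_2)$, where
\begin{gather*}
V_1=f_1(\tilde a)P_\nu(\tilde z,\tilde b)+f_2(\tilde a)P_{\nu+1}(\tilde z,\tilde b)+o(\mu),\qquad f_h=\cA_a\ga_{h-\ka^*-2m},\\
V_2=\cA_a(T_w-T_b).
\end{gather*}

We claim that for each $(\zeta,\theta_2)$ in our cube some $\theta_1$ gives $|V_1|\asymp\mu$. If $a_0>0$ or $\tau_\ka=0$, then $\mu\asymp Y_\nu(b)$ and the second term of $V_1$ is $o(\mu)$. In this situation $f_1(\theta_1a_0)\ne0$ for a suitable $\theta_1$, by analyticity if $a_0>0$ and by \eqref{gam} if $a_0=0$. If $a_0=0$ and $\tau_\ka=1$, then
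\[
V_1=\theta_1af_1'(0)P_\nu+f_2(0)P_{\nu+1}+o(\mu),
\]
where $f_1'(0)$ and $f_2(0)$ are nonzero by \eqref{gam}. By \eqref{gen}, one of any two fixed distinct values of $\theta_1$ will do. This proves the claim.

If $b\ge(\log R)^{2/3}$, then $V_2$ and $e^{-cb^2}$ are $O(R^{-\infty})$, and we are done. Otherwise $e^{Cb}=o(R)$ for every $C$. Since $\ka^*\ge1$, we have $T_b=O(\Omega(\tilde b)R^{-n-L-2})$. So the leading term of $T_w$ dominates in $V_2$. By \eqref{gam} it has constant sign under the integral $\cA_a$, and
\[
|V_2|=R^{-n-L}e^{-\theta_2^2b^2/4+O(b)}\gec R^{-n-L}e^{-cb^2}.
\]
Take two fixed distinct values of $\theta_2$, each with its $\theta_1$. The two values of $|V_1|$ are comparable, while the ratio of the two values of $|V_2|$ tends to $0$ or $\infty$. So $|V_1-V_2|\gec|V_1|+|V_2|$ at one of the two points. By \eqref{M3} this suffices.

\medskip
\noindent\textbf{Case 4: $a_0=b_0=\infty$ and $\rho\asymp R$.} Now
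\begin{equation}\label{M4}
M_c\asymp\Mo+e^{-ca^2}Y_\nu(b)+e^{-cb^2}Y_\ka(a)+e^{-cw^2}R^{-n-L}.
\end{equation}
Let $V_0=Z-2(-1)^{\ka+\nu}T_0$. Then $|V_0|\asymp\Mo$ on our cube. For $m=0$ this follows from Lemma \ref{Zlem} and \eqref{gen2}, because $T_0=o(\Mo)$ by \eqref{Y2}. For $m\ge1$ it follows from \eqref{gen} and \eqref{Y1}, because $Z=O(R^{-\infty})$.

If $u\in\{a,b,w\}$ satisfies $u\ge(\log R)^{2/3}$, then $T_u$ and the corresponding term of \eqref{M4} are $O(R^{-\infty})$. We absorb such $T_u$, and the remainder in \eqref{exp}, into $V_0$. For the $T_u$ that are left, \eqref{gam} and \eqref{gen} give
\begin{gather*}
|T_a|\asymp a^{\ka+2m-1}e^{-\tilde a^2/4}Y_\nu(b),\qquad|T_b|\asymp b^{\nu+2m-1}e^{-\tilde b^2/4}Y_\ka(a),\\
|T_w|\asymp w^{\ka+\nu+2m-1}e^{-\tilde w^2/4}R^{-n-L}.
\end{gather*}
Each of them dominates the corresponding term of \eqref{M4}. The difference of any two of $0,\tilde a^2,\tilde b^2,\tilde w^2$ is a quadratic form in $\theta$ with an unbounded coefficient. Hence Lemma \ref{cancel} applies, and gives $|\D|\gec M_c$ at an admissible point.
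\end{proof}

\section{The far field and the two-sided estimate}\label{S7}

Let $g(u)=2\ga_{-1}(u)=u\ga(u)$. Since $2\ga_1(u)=1-\erf(u/2)$,
\begin{equation}\label{Theta}
\Theta=1-2\ga_1(a)-2\ga_1(b)+2\ga_1(w)=\int_0^a\!\!\int_0^bg(u+v)\,dv\,du\asymp\bar a\bar b\bar w .
\end{equation}
Also $\min(ab,1)\le\bar a\bar b\rho$, so that
\begin{equation}\label{Hsmall}
H\lec\Theta\rho^{-n-1}\qquad\text{for }w\ge2.
\end{equation}
Write $G^\circ=G/(ab)$, which is analytic in $(z,a,b)$. At $a=b=0$ we have $\pd_a^2\pd_b^2\Psi=\pd_a\pd_b\hat H$. Hence \eqref{G} gives
\begin{equation}\label{corner}
G^\circ(z,0,0)=(4\pi)^{-n/2}e^{-r^2/4}I'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{far}]
Let first $w\le2$, so that $r\ge3$. If $i=n$ or $j=n$, then Proposition \ref{near} gives $|G_{ij}|\lec abw\,r^{-n-1}$, and \eqref{Pi} gives $|\Pi_{ij}|\lec r^{-n-1}$. If $i,j<n$, we use \eqref{nearexp} with $l=k=q=m=0$. Here $\eta=1$, $ab\,\psi^\circ=\Theta$, and
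\[
-P_0(z,0)=2\pd_i\pd_jE(z,0)=\Pi_{ij}+O(r^{-n-1}).
\]
By \eqref{corner}, $ab\,Qe^{-r^2/4}=\de_{ij}H+O(abw\,e^{-r^2/4})$. This proves the theorem for $w\le2$.

Next let $w\ge1$ and $|x-y|\ge3$. We use Proposition \ref{away} with $l=q=m=0$ and $k\in\{0,1\}$. Then $T_0=O(R^{-n-1})$. We claim that, for $u\in\{a,b,w\}$,
\begin{equation}\label{Tu}
(-1)^{\ka+\nu}T_u=-\pd_a^k[\ga_1(u)]\,\Pi_{ij}+O(R^{-n-1}).
\end{equation}
This is clear if $u>R/8$. If $u\le R/8$, then $\Pi_{ij}=\Pi_{ij}|_{u=0}+O(uR^{-n-1})$, where $w=0$ means $a=b=0$. So we may replace $\Pi_{ij}$ by this boundary value.

Let $u=a$. If $i=n$, then $\Pi_{ij}|_{a=0}=0$ and $T_a=O(R^{-n-1})$. If $i<n$, then $\ka=k$, and $\Pi_{ij}|_{a=0}$ has the transform $\varpi\pd_b^{\nu+1}e^{-sb}$. It therefore equals $-(-1)^\nu P_\nu(z,b)$, and \eqref{Tu} follows from the first term of $T_a$. The case $u=b$, $k=0$ is symmetric. For $u=b$, $k=1$ we have $T_b=O(R^{-n-1})$. Finally let $u=w$. If $i,j<n$, the boundary value is $-P_0(z,0)$. Otherwise it is zero and $T_w=O(R^{-n-1})$. This proves \eqref{Tu}.

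From \eqref{exp}, \eqref{Theta}, \eqref{Tu} and $|\pd_a\Pi|\lec\rho^{-n-1}$ we get
\[
|\pd_a^k(G-\Theta\Pi)|\lec\rho^{-n-1},\qquad k=0,1.
\]
Now let $w\ge2$ and $|x-y|\ge4$. By symmetry assume $a\le b$, so that $\Theta\asymp\bar a$. If $a\ge1$ we use $k=0$. If $a\le1$ we integrate the bound with $k=1$ from $a=0$, where $G$ and $\Theta$ vanish. In both cases $|G-\Theta\Pi|\lec\Theta\rho^{-n-1}$. By \eqref{Hsmall}, the theorem follows.
\end{proof}

\begin{lem}\label{Pilow}
For $x\ne y$ in $\R^n_+$ we have $|\Pi(x,y)|\asymp|x-y|^{-n}$.
\end{lem}

\begin{proof}
The matrix $\nabla^2E(X)$ is a positive multiple of $|X|^{-n}(nX\otimes X/|X|^2-I)$. Its norm is $C_n|X|^{-n}$, and each of its rows has length $\gec|X|^{-n}$. This gives the upper bound. It also gives the lower bound when $|x-y^*|\ge(1+\de)|x-y|$, for any fixed $\de\in(0,1)$.

Otherwise $4ab=|x-y^*|^2-|x-y|^2\le3\de|x-y|^2$, and by symmetry we may assume $a\le\sqrt\de\,|x-y|$. For small $\de$, $\Pi$ then differs from $\Pi|_{a=0}$ by $O(\sqrt\de\,|x-y|^{-n})$. The first row of $\Pi|_{a=0}$ is $2\nabla\pd_1E(z,-b)$. The lower bound follows if $\de$ is small enough.
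\end{proof}

\begin{lem}\label{zeros}
There is $b_*>0$ such that $|G^\circ|\asymp\mathfrak d$ on every compact subset of $\{a,b\ge0\}$.
\end{lem}

\begin{proof}
Let $F(z,\si)=\Fi[e^{-s^2-\si s}]$. By subordination of the Poisson kernel, $F(\cdot,\si)$ is an average of heat kernels of $\R^{n-1}$ at times $\ge1$. Hence $\nabla_zF=-zF_1$, with $F_1$ positive and continuous for $\si\ge0$, and $-\Delta_zF(0,\si)>0$.

Since $H_1$ vanishes on both axes, $(\pd_a+\pd_b)\Psi=e^{-s^2}J_aJ_b[g(a+b)]$. So \eqref{G} gives, for $i<n$,
\begin{align*}
G_{in}-G_{ni}&=-z_i\int_0^a\!\!\int_0^bg(u+v)F_1(z,w-u-v)\,dv\,du,\\
G_{nn}&=-\int_0^a\!\!\int_0^bH_1(u,v)\,\Delta_zF(z,w-u-v)\,dv\,du .
\end{align*}
On compact sets $g(u+v)\asymp u+v$ and $H_1(u,v)\asymp uv$. Therefore
\begin{equation}\label{pos}
|G^\circ|\gec rw,\qquad\text{and}\qquad|G^\circ|\gec ab\ \text{ if $r$ is small}.
\end{equation}
By \eqref{pos} and \eqref{corner}, $G^\circ$ can vanish only if $z=0$ and exactly one of $a,b$ is zero. By symmetry we consider $a=0<b$.

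At such a point the last row of $G^\circ$ vanishes. By the invariance under orthogonal maps of $z$, $G^\circ$ is a multiple of $I'$. We compute its trace. At $a=0$ we have $\pd_a\hat H=e^{-s^2}g(b)$ and $\pd_a^2\Psi=e^{-s^2}Jg(b)$. Hence $\pd_a\tr\hat G=e^{-s^2}((n-1)g-sJg)(b)$. So $\tr G^\circ(0,0,b)$ is a positive constant times $\ga(b)\lambda(b)$, where
\begin{equation}\label{lambda}
\lambda(b)=\int_0^\infty s^{n-2}e^{-s^2}\Big[n-1-s\int_0^b\Big(1-\frac vb\Big)e^{\frac{bv}2-\frac{v^2}4-sv}\,dv\Big]ds .
\end{equation}
The inner integral has a positive derivative in $b$. It tends to $0$ as $b\to0$ and to $\infty$ as $b\to\infty$. Thus $\lambda$ has exactly one zero $b_*>0$, and $\lambda'(b_*)<0$.

It follows that $G^\circ$ and $\mathfrak d$ have the same two zeros, and it remains to compare them near $(0,0,b_*)$. There $|G^\circ|\lec\mathfrak d$ by smoothness, and $r+a\lec|G^\circ|$ by \eqref{pos}. Finally,
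\[
|b-b_*|\lec|\tr G^\circ(0,0,b)|\lec|G^\circ(z,a,b)|+r+a\lec|G^\circ(z,a,b)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\rho\ge\rho_0$, with $\rho_0$ large. Then $\mathfrak d=1$, and Theorem \ref{far} gives the upper bound. For $w\ge2$ the lower bound follows from Theorem \ref{far}, Lemma \ref{Pilow} and \eqref{Hsmall}. For $w\le2$ put $e=(z/r,0)$. Then $e\cdot\Pi e\gec r^{-n}$, because the second radial derivative of $E$ is a positive multiple of $r^{-n}$. Hence $e\cdot Ge\gec H+\Theta\rho^{-n}$.

Let $\rho\le\rho_0$. Then $H+\Theta\rho^{-n}\asymp\bar a\bar b$. If $R$ is large, then $\bar a=\bar b=\mathfrak d=1$, and Proposition \ref{away} gives $G=S(x-y,1)+O(R^{-n})$. So $|G|\asymp1$ by the trace formula in \eqref{S}. If $R$ is bounded, the assertion is Lemma \ref{zeros}.
\end{proof}

\end{document}
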